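\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\txi}{\tilde\xi}

\title{Rings of small rank over a completely integrally closed domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

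\begin{document}
\maketitle

\begin{abstract}
O'Dorney extended Bhargava's parametrizations of balanced ideal triples and of quartic rings from $\ZZ$ to any Dedekind domain. We show that, with lattices taken to be reflexive, each of these parametrizations holds over an integral domain if and only if the domain is completely integrally closed. The algebras need not be flat or finitely generated. Over such a domain every quartic algebra has a cubic resolvent, and we determine when it is unique. We also prove that, over a coherent ring, every locally free quartic algebra has a locally free resolvent if and only if the ring has weak global dimension at most $2$.
\end{abstract}

\section{Introduction}

Two classical dictionaries connect rings with forms. Gauss composition relates binary quadratic forms to ideal classes in quadratic rings, and the Delone--Faddeev correspondence relates binary cubic forms to cubic rings. Bhargava went beyond both. He showed that $2\times2\times2$ boxes of integers describe triples of ideals in quadratic rings \cite{B1}, and that pairs of ternary quadratic forms describe quartic rings with a cubic resolvent \cite{B3}. O'Dorney \cite{O} carried these two results to Dedekind domains. Here we find all the integral domains to which they can be carried.

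Wood \cite{WQ,WI} has given parametrizations over any base scheme, for locally free algebras and modules. They leave two questions open. First, the rings one meets are often not locally free. The integral closure of a normal domain in a quartic extension may fail to be flat, and over a non-discrete valuation ring it may fail to be finitely generated. Second, a quartic ring appears in the parametrization only if it has a resolvent, and Wood's theorem does not supply one. Resolvents are known to exist for Gorenstein quartic covers \cite{CE} and over Dedekind domains \cite{O}.

The first theorem that we extend is the following.

\begin{thm}[\cite{O}, Theorem 5.3]\label{thm:Obox}
Let $R$ be a Dedekind domain and $\fa$ a fractional ideal. Equivalence classes of balanced ideal triples in oriented quadratic algebras of type $\fa$ correspond bijectively to isomorphism classes of Bhargava boxes of type $\fa$.
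\end{thm}

To make sense of this over any domain $R$, we let a \emph{lattice} be a reflexive module that embeds in a finitely generated free module. We follow each operation on lattices, such as the top exterior power $\det$, by the double dual. An algebra of rank $n$ is required to be a lattice. Over a Dedekind domain these conventions change nothing.

A domain $R$ with fraction field $K$ is \emph{completely integrally closed} if, for $x\in K$ and $0\neq c\in R$, the condition that $cx^k\in R$ for all $k\geq 0$ forces $x\in R$. Examples are Noetherian normal domains of any dimension, Krull domains, valuation rings of rank $1$, rings of integers of arbitrary algebraic extensions of $\QQ$, and the ring of entire functions.

\begin{thm}[see Theorem \ref{thm:box} and Example \ref{ex:badbox}]\label{thm:A}
Let $R$ be an integral domain. The construction in Theorem \ref{thm:Obox} is a bijection for every rank-$1$ lattice $\fa$ if and only if $R$ is completely integrally closed.
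\end{thm}

The second concerns quartic rings.

\begin{thm}[\cite{O}, Theorem 1.4]
Over a Dedekind domain, quartic algebras with a cubic resolvent are parametrized by quadratic maps $\phi:L\to M$ between lattices of ranks $3$ and $2$, together with an isomorphism $\theta:\Lambda^2M\to\Lambda^3L$. A resolvent always exists, and a quartic algebra that is Dedekind has only one.
\end{thm}

Our main result is as follows.

\begin{thm}[see Theorems \ref{thm:quartic} and \ref{thm:exist}, Example \ref{ex:badquartic}, Proposition \ref{prop:max} and Corollary \ref{cor:normal}]\label{thm:B}
Let $R$ be an integral domain. Consider the natural map between the isomorphism classes of
\begin{itemize}
\item pairs $(Q,C)$, where $Q$ is a quartic algebra and $C$ is a cubic resolvent of $Q$, and
\item quadruples $(L,M,\theta,\phi)$, where $L$ and $M$ are lattices of ranks $3$ and $2$, $\theta:\det M\to\det L$ is an isomorphism, and $\phi:L\to M$ is quadratic.
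\end{itemize}
This map is a bijection if and only if $R$ is completely integrally closed. In that case every quartic algebra $Q$ has a resolvent. The resolvent is unique exactly when $Q$ has content $R$, and in particular when $Q$ is an integrally closed domain.

If $R$ is Noetherian and not integrally closed, then some free quartic algebra has no resolvent.
\end{thm}

A locally free algebra may have only resolvents that are not locally free, and so be absent from Wood's parametrization. Our last result says over which rings this happens. Recall that a ring is \emph{coherent} if its finitely generated ideals are finitely presented.

\begin{thm}[see Theorem \ref{thm:flat}]\label{thm:C}
Let $R$ be a coherent commutative ring, not necessarily a domain. Every locally free quartic $R$-algebra has a locally free cubic resolvent if and only if $R$ has weak global dimension at most $2$.
\end{thm}

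This applies to $\ZZ[x]$, to $k[x,y]$, to every Pr\"ufer domain $D$, and to $D[x]$ (see \cite{Glaz}, Ch.~7). Without coherence the statement is false (Example \ref{ex:cont}).

Several ingredients come from earlier work. We use the theorems of \cite{O} over fields, along with their explicit multiplication tables, which go back to Delone--Faddeev and Bhargava. Reflexive modules are a standard tool for covers of normal varieties (see e.g.\ \cite{AP}), and over a Krull domain one could approach the positive parts of Theorems \ref{thm:A} and \ref{thm:B} by applying \cite{O} at the primes of height $1$. That route is not available in general, since a completely integrally closed domain need not even be an intersection of valuation rings of rank $1$ \cite{Nak}. We instead approximate lattices by free modules with uniformly bounded error, in the spirit of almost ring theory \cite{GR}.

The link between quartic algebras and decomposable bivectors is due to Hahn and Miranda \cite{HM} and Bhargava \cite{B3}. Decomposability over Noetherian rings, and its relation to global dimension $2$, was studied by Lissner, Towber and Geramita \cite{Lis,LG}; see also \cite{Hin}. The Noetherian case of Theorem \ref{thm:C} is close to their work. In the coherent case the maximal ideals need not be finitely generated, and a further argument is required.

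\subsection{Outline}
Section \ref{sec:lat} develops lattices and their approximation by free modules. Sections \ref{sec:box}, \ref{sec:cubic} and \ref{sec:quartic} treat ideal triples, cubic algebras and quartic algebras. Section \ref{sec:max} deals with maximal algebras, and section \ref{sec:flat} with locally free ones.

\section{Modules and algebras over an integral domain}\label{sec:lat}

Until section \ref{sec:flat}, $R$ is an integral domain with fraction field $K$.

\begin{defn}
A \emph{prelattice} of rank $n$ is an $R$-submodule $M$ of an $n$-dimensional $K$-vector space $M_K$ that spans $M_K$ and lies in a finitely generated submodule. Its \emph{dual} is the prelattice $M^*=\{\ell\in M_K^*:\ell(M)\subseteq R\}$, and its \emph{hull} is $\widehat M=M^{**}\subseteq M_K$. We call $M$ a \emph{lattice} if $M=\widehat M$.
\end{defn}

Duals, hulls, finitely generated projective modules and finite direct sums of lattices are lattices. A linear map that sends $M$ into $N$ pulls $N^*$ back into $M^*$, and so sends $\widehat M$ into $\widehat N$. Working one variable at a time gives a rule that we use throughout:
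\begin{quote}
(H) A multilinear map that sends $M_1\times\dots\times M_k$ into $N$ sends $\widehat M_1\times\dots\times\widehat M_k$ into $\widehat N$.
\end{quote}

Let $\det M\subseteq\Lambda^nM_K$ be the hull of the span of all $m_1\wedge\dots\wedge m_n$ with $m_i\in M$. By (H), $\det M=\det\widehat M$. The \emph{product} $\fa M$ of a rank-$1$ lattice and a lattice is likewise the hull of the span of the products of their elements.

If $R$ is completely integrally closed, then it is integrally closed, and the rank-$1$ lattices in $K$ form a group under this product (\cite{Bou}, Ch.~VII, \S1.2). In particular $x\fa\subseteq\fa$ then implies $x\in R$.

A \emph{degree-$k$ map} $\phi:M\to N$ of lattices is a homogeneous polynomial map $M_K\to N_K$ of degree $k$ such that, for all $m_1,\dots,m_r\in M$, the polynomial $\phi(X_1m_1+\dots+X_rm_r)$ has coefficients in $N$. For projective $M$ this is an element of $\operatorname{Sym}^k(M^*)\otimes N$, as in \cite{O}.

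\subsection{Frames}

\begin{defn}
A nonempty set $\Sigma\subseteq R\setminus\{0\}$ is \emph{dense} if $x\in K$ and $x\Sigma\subseteq R$ imply $x\in R$. For $0\ne f\in R$, an \emph{$f$-frame} of a prelattice $M$ is a free submodule $F\subseteq M$ of full rank with $f\det M\subseteq\det F$.
\end{defn}

\begin{lem}\label{lem:frame}
Let $R$ be completely integrally closed, $M$ a prelattice, $N$ a lattice, and $r\geq1$.
\begin{enumerate}[(a)]
\item If $F$ is an $f$-frame of $M$, then $f\widehat M\subseteq F$.
\item Given finitely many prelattices, the $f$ for which all of them have $f$-frames form a dense set.
\item If $v\in N_K$ and $f^rv\in N$ for all $f$ in a dense set, then $v\in N$.
\item Let $\phi:M_K\to N_K$ be homogeneous of degree $k$. Suppose that, for all $f$ in a dense set, $f^r\phi$ has coefficients in $N$ with respect to a basis of some $f$-frame of $M$. Then $\phi$ is a degree-$k$ map $\widehat M\to N$. This holds in particular if $k=2$ and $\phi(M)\subseteq N$.
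\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Cramer's rule.

For (b), let $m_1,\dots,m_n\in M$ have wedge product $\delta\neq0$, and let $0\ne e\in(\det M)^*$. Then $e(\delta)\det M=e(\det M)\delta\subseteq R\delta$, so the $m_i$ span an $e(\delta)$-frame. If $xe(\delta)\in R$ for all such $e$ and $\delta$, then $x(\det M)^*\subseteq(\det M)^*$, so $x\in R$. This settles the case of one prelattice. For several, note that products of dense sets are dense and that an $f$-frame is also an $fg$-frame.

For (c), applying the elements of $N^*$ reduces us to $N=R$. For $f_1,\dots,f_r$ in the dense set,
\[
(f_1\cdots f_rv)^r=\prod_i(f_i^rv)\in R.
\]
Since $R$ is integrally closed, $f_1\cdots f_rv\in R$. Density lets us remove the $f_i$ one at a time.

In (d), part (a) shows that $f^{r+k}\phi(\sum X_im_i)$ has coefficients in $N$ for all $m_i\in\widehat M$. Now apply (c). The last assertion holds because the coefficients of a quadratic map are integer combinations of its values.
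\end{proof}

\subsection{Algebras}

An \emph{algebra of rank $n$} is a lattice $A$ that is a subring of an $n$-dimensional commutative $K$-algebra $A_K$. A tilde denotes the image in $A_K/K$. The role of $A/R$ is played by the hull of $\tilde A$, which we denote by $L(A)$.

\begin{lem}\label{lem:alg}
Let $R$ be completely integrally closed.
\begin{enumerate}[(a)]
\item The elements of an algebra $A$ of rank $n$ have characteristic polynomials in $R[X]$. Moreover $\det A=1\wedge\det L(A)$, and
\[
A=\{x\in A_K: x\text{ is integral over }R\text{ and }\tilde x\in L(A)\}.
\]
\item Let $E$ be an $n$-dimensional commutative $K$-algebra, $L$ a lattice in $E/K$, and $r\ge1$. Suppose that for each $f$ in a dense set there is an $R$-subalgebra $A_f\subseteq E$, free of rank $n$, with $f^rL\subseteq\tilde A_f\subseteq L$. Then there is a unique algebra $A\subseteq E$ of rank $n$ with $L(A)=L$. It satisfies $f^rA\subseteq A_f$.
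\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x\in A$ and $F$ is an $f$-frame of $A$, then $fxF\subseteq F$. So $f^n$ times each coefficient of the characteristic polynomial of $x$ lies in $R$, and Lemma \ref{lem:frame}(b,c) gives the first claim. Hence $A$ is integral over $R$, and $A\cap K=R$.

Next take a $g$-frame of $\tilde A$. Lift a basis of it to $A$, and let $F'\subseteq A$ be spanned by $1$ and these lifts. If $x$ is integral and $\tilde x\in L(A)$, then $gx=y+c$ with $y\in F'$ and $c\in K$. The element $c$ is integral, so $c\in R$ and $gx\in F'$. Letting $g$ vary gives $x\in A$. We also get $g^n\det A\subseteq\det F'\subseteq1\wedge\det L(A)$, whence $\det A\subseteq 1\wedge\det L(A)$. The reverse inclusion follows from (H).

(b) Let $A$ be the $R$-module of integral $x\in E$ with $\tilde x\in L$. As in (a), $f^rA\subseteq A_f\subseteq A$, so $A$ is a prelattice. For $x,y\in A$ we have $f^{2r}xy\in A_f$. Thus $\widetilde{xy}\in L$ by Lemma \ref{lem:frame}(c), and $A$ is a ring. By (H), $\widehat A$ is a ring that maps into $L$. Its elements are integral by (a), so $\widehat A=A$. Finally $f^rL\subseteq L(A)\subseteq L$ gives $L(A)=L$. Uniqueness follows from (a).
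\end{proof}

All our converse examples start from the following observation. If $R$ is not completely integrally closed, then $R[x]$ is a prelattice for some $x\in K\setminus R$. By (H), its hull is a ring $T$ such that
\begin{equation}\label{eq:T}
R\subsetneq T\subseteq K\quad\text{and}\quad T\text{ is a lattice}.
\end{equation}

\section{Ideal triples}\label{sec:box}

Fix a rank-$1$ lattice $\fa\subseteq K$. An \emph{oriented quadratic algebra of type $\fa$} is an algebra $S$ of rank $2$ with an isomorphism $\det S\to\fa$. We use this to identify $\Lambda^2S_K$ with $K$, and we put $t(x)=1\wedge x\in K$. An \emph{ideal} of $S$ is an $S$-stable lattice in $S_K$.

\begin{defn}[cf.~\cite{O}, Definitions 5.1 and 5.2]
A triple $(I_1,I_2,I_3)$ of ideals of $S$ is \emph{balanced} if $I_1I_2I_3\subseteq S$ and $\prod\det I_i=\fa^3$. Triples are \emph{equivalent} if they differ by an isomorphism of oriented algebras and by scaling the $I_i$ by elements of $S_K^\times$ with product $1$.

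A \emph{Bhargava box} of type $\fa$ consists of rank-$2$ lattices $M_1,M_2,M_3$, an isomorphism $\theta:\prod\det M_i\to\fa^3$, and a trilinear map $\beta:M_1\times M_2\times M_3\to\fa$ whose three partial duals $(M_j)_K\otimes(M_k)_K\to(M_i)_K^*$ are surjective.
\end{defn}

In a basis $1,\xi$ with $t(\xi)=1$, the pairing $t(xy)$ has matrix $\left[\begin{smallmatrix}0&1\\1&\tr\xi\end{smallmatrix}\right]$. So it is nondegenerate, and a balanced triple gives a box with $M_i=I_i$, with $\beta(x,y,z)=t(xyz)$, and with $\theta$ induced by the orientation. In the same basis one checks the identities
\begin{gather}
\det[t(xy_jz_k)]_{j,k=1}^2=-\Nm(x)(y_1\wedge y_2)(z_1\wedge z_2),\label{eq:i1}\\
x\wedge sx=\Nm(x)\,t(s),\label{eq:i2}\\
t(s)\tr w+t(w)\tr s=2\,t(sw).\label{eq:i3}
\end{gather}

\begin{thm}\label{thm:box}
If $R$ is completely integrally closed, this construction is a bijection from equivalence classes of balanced triples of type $\fa$ to isomorphism classes of Bhargava boxes of type $\fa$.
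\end{thm}

\begin{proof}
Take a box and apply Theorem \ref{thm:Obox} over the field $K$. We obtain an oriented quadratic $K$-algebra $E$ and identifications of the $M_i$ with lattices $I_i\subseteq E$, under which $\beta=t(xyz)$ and $\theta$ is induced by the orientation. Thus $\prod\det I_i=\fa^3$. For $x\in I_1$, equation \eqref{eq:i1} gives $\Nm(x)\det I_2\det I_3\subseteq\fa^2$. By cancellation and symmetry,
\begin{equation}\label{eq:norm}
\Nm(x)\,\fa\subseteq\det I_i\qquad(x\in I_i).
\end{equation}

We first construct $S$. Fix $i$, an $f$-frame $F=Rx_1\oplus Rx_2$ of $I_i$, and an $f$-frame $Ra$ of $\fa$. Choose $s\in E$ with $t(s)=a$. After adding a scalar to $s$, we have $sx_1=px_2$ and $sx_2=qx_1+rx_2$ for some $p,q,r\in K$. For $x=Xx_1+Yx_2$,
\[
x\wedge sx=(pX^2+rXY-qY^2)(x_1\wedge x_2).
\]
By \eqref{eq:i2} and \eqref{eq:norm}, this lies in $f^{-1}\det F$ for all $X,Y\in R$. Hence $fp,fq,fr\in R$. So $S_f=R\oplus Rfs$ is a ring that preserves $F$, and $f^2\fa\subseteq t(S_f)\subseteq\fa$.

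Lemma \ref{lem:alg} now yields a unique quadratic algebra $S\subseteq E$ with $t(L(S))=\fa$. It does not depend on $i$, and $\det S=\fa$. Since $f^3SI_i\subseteq S_fF\subseteq I_i$, each $I_i$ is an ideal of $S$.

Next let $w=xyz$ with $x\in I_1$, $y\in I_2$, $z\in I_3$. By \eqref{eq:norm}, $\Nm(w)\fa^3\subseteq\fa^3$, so $\Nm(w)\in R$. For $s\in S$, both $t(w)$ and $t(sw)=\beta(sx,y,z)$ lie in $\fa$. So \eqref{eq:i3} gives $\fa\tr w\subseteq\fa$, and $\tr w\in R$. Thus $w$ is integral, and $w\in S$ by Lemma \ref{lem:alg}(a). The triple is balanced.

For injectivity, suppose that triples in $S$ and $S'$ have isomorphic boxes. Then there are $K$-linear bijections $g_i:S_K\to S'_K$ with $g_i(I_i)=I_i'$ and
\[
t'\bigl(g_1(x)g_2(y)g_3(z)\bigr)=t(xyz),\qquad\prod\det g_i=1.
\]
By \eqref{eq:i1}, each $g_i(1)$ is a unit. Passing to an equivalent triple, we may assume $g_2(1)=g_3(1)=1$. Put $\gamma=g_1(1)$.

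Comparing $(x,y,z)$ with $(x,yz,1)$ gives $g_2(y)g_3(z)=g_2(yz)$. So $g_2=g_3$ is an algebra isomorphism $\sigma$. Comparing $(x,1,z)$ with $(1,x,z)$ gives $g_1=\gamma\sigma$. Now $t'(\gamma\sigma(x))=t(x)$, which shows that $\gamma\in K$ and $\gamma\det\sigma=1$. As $\gamma^2(\det\sigma)^3=1$, we get $\gamma=\det\sigma=1$. Finally $\sigma(S)=S'$ by Lemma \ref{lem:alg}(a).
\end{proof}

\begin{examp}\label{ex:badbox}
Suppose that $R$ is not completely integrally closed. Take $T$ as in \eqref{eq:T}, and $c\ne0$ with $cT\subseteq R$. In $K[\epsilon]/(\epsilon^2)$, oriented by $1\wedge\epsilon=1$, the rings $R\oplus T\epsilon$ and $T\oplus T\epsilon$ are quadratic algebras of type $T$. They are not isomorphic, since they meet $K$ differently. The lattice $I=cT\oplus c^{-1}T\epsilon$ is an ideal of both, with $\det I=T$ and $I^3\subseteq c^3T\oplus cT\epsilon$. So $(I,I,I)$ is balanced in both, and two inequivalent triples have the same box.
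\end{examp}

\section{Cubic algebras}\label{sec:cubic}

The \emph{index form} of a cubic $K$-algebra $E$ is the cubic map $\tilde x\mapsto\tilde x\wedge\widetilde{x^2}$ on $E/K$. We need two facts from \cite{O}, Theorem 7.1 and its proof. Every cubic map $V\to\Lambda^2V$ on a plane $V$ is the index form of some $E$ with $E/K=V$, and $E$ is unique up to an isomorphism inducing the identity on $V$. Also, every basis of $V$ lifts to $E$ so that the structure constants are integer polynomials in the coefficients of the form.

\begin{thm}\label{thm:cubic}
If $R$ is completely integrally closed, the index form gives a bijection between cubic algebras $C$ and rank-$2$ lattices $M=L(C)$ with a cubic map $\delta:M\to\det M$, both taken up to isomorphism.
\end{thm}

\begin{proof}
On a frame of $\tilde C$, the coefficients of the index form are sums of terms $\tilde x\wedge\widetilde{yz}$ with $x,y,z\in C$. By Lemma \ref{lem:frame}(d), it is a cubic map $L(C)\to\det L(C)$.

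Conversely, given $(M,\delta)$, take the corresponding $E$ and an $f$-frame $F$ of $M$. In a basis of $fF$, the coefficients of $\delta$ lie in $f^3\det M\subseteq\det(fF)$. So $1$ and suitable lifts of this basis span a ring $C_f$, and $f^2M\subseteq\tilde C_f=fF\subseteq M$. By Lemma \ref{lem:alg}(b), exactly one cubic algebra $C\subseteq E$ has $L(C)=M$.
\end{proof}

\section{Quartic algebras}\label{sec:quartic}

Let $(L,M,\theta,\phi)$ be a quadruple as in Theorem \ref{thm:B}. Choose bases $\txi_i$ of $L_K$ and $\eta_j$ of $M_K$, and write $\phi=A\eta_1+B\eta_2$ and $\theta(\eta_1\wedge\eta_2)=u\,\txi_1\wedge\txi_2\wedge\txi_3$. Put
\begin{equation}\label{eq:Det}
(\Det\phi)(X\eta_1+Y\eta_2)=u^2\cdot4\det(YA-XB)\;\eta_1\wedge\eta_2.
\end{equation}
Here $4\det$ is the discriminant of a ternary quadratic form, a cubic polynomial with integer coefficients. This map does not depend on the bases (cf.~\cite{O}, Theorem 8.7; \cite{WQ}, section 3).

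\begin{defn}
A \emph{cubic resolvent} of a quartic algebra $Q$ is a cubic algebra $C$ with an isomorphism $\theta:\det L(C)\to\det L(Q)$ and a quadratic map $\phi:L(Q)\to L(C)$ such that $\Det\phi$ is the index form of $C_K$ and
\begin{equation}\label{eq:res}
\tilde x\wedge\tilde y\wedge\widetilde{xy}=\theta\bigl(\phi(\tilde x)\wedge\phi(\tilde y)\bigr)\qquad(x,y\in Q).
\end{equation}
\end{defn}

Over a Dedekind domain these are the numerical resolvents of \cite{O}.

In a basis $\txi_i$, the left side of \eqref{eq:res} is $\sum\lambda_{pq}x^py^q\;\txi_1\wedge\txi_2\wedge\txi_3$. Here $x^p$ and $y^q$ run over the six quadratic monomials in the coordinates, and $\lambda$ is an alternating $6\times6$ matrix. If $\phi=\sum x^p\mu_p$, then \eqref{eq:res} says that
\[
\theta(\mu_p\wedge\mu_q)=\lambda_{pq}\;\txi_1\wedge\txi_2\wedge\txi_3.
\]
We call the algebra \emph{trivial} if $\lambda=0$. The following is what we need over a field.

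\begin{prop}[\cite{O}, Theorems 8.3 and 8.4 and their proofs]\label{prop:field}
Let $K$ be a field.
\begin{enumerate}[(a)]
\item For each quadruple $(W,V,\theta,\phi)$ over $K$, there is a quartic algebra $E$ with $E/K=W$ satisfying \eqref{eq:res}. It is unique up to an isomorphism inducing the identity on $W$. Every basis of $W$ lifts to $E$ so that the structure constants are universal integer polynomials in the $\lambda_{pq}$, without constant terms.
\item For each nontrivial quartic algebra $E$, there is a triple $(V,\theta,\phi)$ satisfying \eqref{eq:res}. It is unique up to unique isomorphism, and the values of $\phi$ span $V$.
\end{enumerate}
\end{prop}

\subsection{Resolvent to ring}

\begin{thm}\label{thm:quartic}
If $R$ is completely integrally closed, then $(Q,C)\mapsto(L(Q),L(C),\theta,\phi)$ is a bijection from isomorphism classes of quartic algebras with a cubic resolvent to isomorphism classes of quadruples.
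\end{thm}

\begin{proof}
Given $(L,M,\theta,\phi)$, let $E$ be the $K$-algebra of Proposition \ref{prop:field}(a). Let $F$ and $G$ be $f$-frames of $L$ and $M$.

In a basis of $fF$, the coefficients $\mu_p$ lie in $f^2M$. Hence
\[
\theta(\mu_p\wedge\mu_q)\in f^4\det L\subseteq f^3\det F=\det(fF),
\]
that is, $\lambda_{pq}\in R$. So $1$ and suitable lifts of this basis span a ring $Q_f$, and $f^2L\subseteq\tilde Q_f=fF\subseteq L$. By Lemma \ref{lem:alg}(b), there is a quartic algebra $Q\subseteq E$ with $L(Q)=L$.

In bases of $F$ and $G$, the scalar $u$ and the coefficients of $A$ and $B$ in \eqref{eq:Det} lie in $f^{-1}R$. So $f^5\Det\phi$ has coefficients in $\det M$. By Lemma \ref{lem:frame}(d), $\Det\phi$ is a cubic map $M\to\det M$, and Theorem \ref{thm:cubic} supplies $C$. This proves surjectivity.

An isomorphism between the quadruples of $(Q,C)$ and $(Q',C')$ lifts to isomorphisms $Q_K\to Q'_K$ and $C_K\to C'_K$, by the uniqueness statements over $K$. These carry $Q$ to $Q'$ and $C$ to $C'$ by Lemma \ref{lem:alg}(a).
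\end{proof}

\begin{examp}\label{ex:badquartic}
Suppose that $R$ is not completely integrally closed, and take $T$ as in \eqref{eq:T}. In $E=K\times K[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$, put $e=(1,0)$ and
\[
Q_1=R\times(T\oplus T\epsilon_1\oplus T\epsilon_2),\qquad Q_2=T\times(R\oplus T\epsilon_1\oplus T\epsilon_2).
\]
Every automorphism of $E$ fixes $e$, and $Q_1e\neq Q_2e$. So $Q_1\not\cong Q_2$. But both have $L(Q_i)=T\tilde e\oplus T\tilde\epsilon_1\oplus T\tilde\epsilon_2$. Both have the resolvent $C=R\oplus T\eta_1\oplus T\eta_2$, where all $\eta_i\eta_j=0$, with $\theta$ matching the given bases and
\[
\phi(x_0\tilde e+x_1\tilde\epsilon_1+x_2\tilde\epsilon_2)=x_0x_1\tilde\eta_1+x_0x_2\tilde\eta_2.
\]
Thus the map of Theorem \ref{thm:quartic} is not injective, even on algebras that meet $K$ exactly in $R$.
\end{examp}

\subsection{Ring to resolvent}

Let $Q$ be a nontrivial quartic algebra, and put $\fd=\det L(Q)$. Take $(V,\theta,\phi)$ for $Q_K$ as in Proposition \ref{prop:field}(b), and use $\theta$ to regard $\fd$ as a lattice in $\Lambda^2V$. Let $M_0\subseteq V$ be the hull of the span of $\phi(\tilde Q)$. By \eqref{eq:res}, $\det M_0\subseteq\fd$. To find a resolvent we must enlarge $M_0$ until equality holds. It is enough to do so along one line.

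\begin{lem}\label{lem:line}
Let $R$ be any domain. Let $0\ne v\in V$, and let $\fb$ be the hull of $v\wedge M_0$. If $\fe\subseteq K$ is a lattice with $\fe\fb=\fd$, then the hull $M_v$ of $M_0+\fe v$ has $\det M_v=\fd$.
\end{lem}

\begin{proof}
The wedge products of elements of $M_0+\fe v$ span the same module as $M_0\wedge M_0$ and $\fe v\wedge M_0$ together. The first set lies in $\fd$, and the span of the second has hull $\fd$.
\end{proof}

When $R$ is completely integrally closed, the \emph{content} of $Q$ is the lattice $\fc\subseteq R$ defined by $\det M_0=\fc\fd$. A trivial algebra has content $0$. In counting the resolvents of $Q$, we allow only isomorphisms that are the identity on $Q$.

\begin{thm}\label{thm:exist}
Let $R$ be completely integrally closed. Every quartic algebra $Q$ has a cubic resolvent, and it is unique if and only if $\fc=R$. If $Q$ is nontrivial, its resolvents correspond bijectively to the lattices $M\supseteq M_0$ in $V$ with $\det M=\fd$.
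\end{thm}

\begin{proof}
By the proof of Theorem \ref{thm:quartic}, any $(M,\theta,\phi)$ satisfying \eqref{eq:res} determines a unique ring $C$, so we may ignore $C$. If $Q$ is trivial, take $M=R\oplus\fd$. The choices $\phi=0$ and $\phi=(\ell^2,0)$, with $0\neq\ell\in L(Q)^*$, give different resolvents.

Let $Q$ be nontrivial. By Lemma \ref{lem:frame}(d), $\phi$ is a quadratic map $L(Q)\to M_0$. The last assertion now follows from Proposition \ref{prop:field}(b). For every $v\neq0$, Lemma \ref{lem:line} applies with $\fe=\fd\fb^{-1}$ and gives a resolvent $M_v$.

Suppose that $\fc=R$, and let $M$ be a resolvent. Then $\det M=\det M_0$, so each $f$-frame of $M_0$ is an $f$-frame of $M$. Hence $fM\subseteq M_0$ for a dense set of $f$, and $M=M_0$.

Conversely, suppose that $M$ is the only resolvent. Let $v=cm\neq0$, where $c\in\fc^{-1}$ and $m\in M_0$. Then $\fb\subseteq\fd$, so $1\in\fe$ and $v\in M_v=M$. Thus $\fc^{-1}M_0\subseteq M$. Taking determinants gives $\fc^{-1}\fd\subseteq\fd$, so $\fc=R$.
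\end{proof}

\section{Maximality}\label{sec:max}

Call a quartic algebra $Q$ \emph{maximal} if no quartic algebra in $Q_K$ strictly contains it.

\begin{prop}\label{prop:max}
Let $R$ be completely integrally closed. A nontrivial maximal quartic algebra has content $R$, and hence a unique resolvent. This applies to every quartic algebra that is an integrally closed domain. In particular it applies to the integral closure of $R$ in any separable quartic field extension of $K$.
\end{prop}

\begin{proof}
Put $L'=\fc^{-1}L(Q)$ and $M'=\fc^{-2}M_0$. Both have determinant $\fc^{-3}\fd$, and $\phi$ is a quadratic map $L'\to M'$ by Lemma \ref{lem:frame}(d). The proof of Theorem \ref{thm:quartic} gives a quartic algebra $Q'\subseteq Q_K$ with $L(Q')=L'$. It contains $Q$ by Lemma \ref{lem:alg}(a). If $Q$ is maximal, then $L'=L(Q)$, so $\fc^{3}=R$ and $\fc=R$.

If $Q$ is an integrally closed domain, it is maximal by Lemma \ref{lem:alg}(a). It is also nontrivial. Indeed, choose $x,y$ in the field $Q_K$ so that $1,x,y,xy$ is a basis: take $y=x^2$ if $x$ has degree $4$, and any $y\notin K(x)$ if $x$ has degree $2$. Then the left side of \eqref{eq:res} is nonzero.

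Finally, the integral closure of $R$ in a separable quartic extension lies in the trace dual of a free module of rank $4$, so it is a prelattice. Its hull is a ring by (H), and is integral over $R$ by Lemma \ref{lem:alg}(a). So it equals its hull.
\end{proof}

\begin{examp}\label{ex:list}
Each of the following has a unique resolvent, and none occurs in the parametrizations of \cite{O} or \cite{WQ}.
\begin{enumerate}[(a)]
\item Let $k$ be a field. The ring $k[u,v]$ is a quartic algebra over $k[u^4,u^3v,\dots,v^4]$ that is not flat.
\item Let $R$ be the valuation ring of $K=\bigcup_n\QQ_p(p^{1/3^n})$, with $v(p)=1$. Its integral closure in $K(p^{1/4})$ is $\bigoplus_{i=0}^3\{a\in K:v(a)\ge-i/4\}\,p^{i/4}$, which is not finitely generated.
\item Let $R=k[a,b,c]$, and let $Q$ be the free algebra with $\xi_1^2=bc$, $\xi_2\xi_3=a\xi_1$, and the relations obtained by cyclic permutation. The matrix $\lambda$ is supported on the three square monomials, where its entries are $\pm a,\pm b,\pm c$. So $\fc=R$, and the resolvent is the hull of $R^3/R(a,b,c)$. It is not projective, since its dual is the module of relations on $a,b,c$.
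\end{enumerate}
\end{examp}

\section{Locally free resolvents}\label{sec:flat}

Now let $R$ be any commutative ring and $Q$ a locally free quartic algebra. A \emph{locally free resolvent} is a finitely generated projective module $M$ of rank $2$ with an isomorphism $\theta:\Lambda^2M\to\Lambda^3(Q/R)$ and a quadratic map $\phi:Q/R\to M$ satisfying \eqref{eq:res}. These data determine a cubic ring $C$ with $C/R=M$ (\cite{WQ}, sections 2 and 3).

\begin{thm}\label{thm:flat}
For a coherent ring $R$, the following are equivalent.
\begin{enumerate}[(i)]
\item $R$ has weak global dimension at most $2$.
\item Every locally free quartic algebra has a locally free resolvent.
\item Every free quartic algebra has a locally free resolvent.
\end{enumerate}
\end{thm}

The proof uses two lemmas and the identity
\begin{equation}\label{eq:cramer}
(\mu_2\wedge\mu_3)\mu_1+(\mu_3\wedge\mu_1)\mu_2+(\mu_1\wedge\mu_2)\mu_3=0\qquad(\mu_i\in R^2).
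\end{equation}
Call an alternating $6\times6$ matrix a \emph{Pl\"ucker matrix} if its $4\times4$ Pfaffians vanish.

\begin{lem}[cf.~\cite{HM}; \cite{B3}]\label{lem:plu}
Every Pl\"ucker matrix over $R$ is the matrix $\lambda$ of a free quartic algebra.
\end{lem}

\begin{proof}
The quotient $P$ of $\ZZ[\lambda_{pq}]$ by the Pfaffians embeds in $\ZZ[a_1,b_1,\dots,a_6,b_6]$ by $\lambda_{pq}\mapsto a_pb_q-a_qb_p$ (\cite{BV}, section 4). Apply Proposition \ref{prop:field}(a) over the fraction field of this polynomial ring, with $\mu_p=(a_p,b_p)$. The structure constants lie in $P$, so they define a quartic algebra over $P$. Now specialize.
\end{proof}

\begin{lem}\label{lem:two}
Let $R$ be a coherent domain over which every free quartic algebra has a resolvent, and let $I=(a,b)\subseteq R$ be nonzero.
\begin{enumerate}[(a)]
\item The product of the lattices $\widehat I$ and $I^*$ is $R$.
\item If $R$ is local and the resolvents can be chosen locally free, then $I^*$ is principal.
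\end{enumerate}
\end{lem}

\begin{proof}
Call a subset of $R\setminus\{0\}$ \emph{large} if it is dense, for (a), or if it contains a unit, for (b). In both cases, if $\Sigma$ is large and $\Sigma_d$ is large for each $d\in\Sigma$, then $\bigcup_d d\Sigma_d$ is large.

Let $J=(j_1,j_2,j_3)\subseteq I^*$ be nonzero. The wedge products of the six vectors
\[
(a,0),\ (b,0),\ (0,j_1),\ (0,j_2),\ (0,j_3),\ (0,0)\ \in K^2
\]
form a nonzero Pl\"ucker matrix over $R$. By Lemma \ref{lem:plu}, the hypothesis, and Proposition \ref{prop:field}(b), these vectors lie in a lattice $M\subseteq K^2$ with $\det M=R$. In case (b), $M$ is free. So the nonzero elements $d=m\wedge m'$, for $m,m'\in M$, form a large set.

The first coordinates of elements of $M$ lie in $J^*$, and the second coordinates lie in $I^*$. Also $dM\subseteq Rm+Rm'$ by \eqref{eq:cramer}. Hence each such $d$ has two properties:
\begin{enumerate}[(1)]
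\item $d$ is a sum of products of an element of $J^*$ and an element of $I^*$;
\item $dJ$ lies in a submodule of $I^*$ generated by two elements.
\end{enumerate}

By induction on the number of generators, (2) holds for a large set of $d$ for every finitely generated $J\subseteq I^*$. By coherence this includes $J=I^*$. So for a large set of $d$ we have $dI^*\subseteq J_d\subseteq I^*$, with $J_d$ generated by two elements. Then $dJ_d^*\subseteq\widehat I$. Applying (1) to each $J_d$, we find that the ideal spanned by products of elements of $\widehat I$ and $I^*$ contains a large set. In case (a) its hull is therefore $R$. In case (b) it equals $R$, so $I^*$ is an invertible module and hence principal.
\end{proof}

\begin{cor}\label{cor:normal}
Over a coherent domain that is not integrally closed, some free quartic algebra has no resolvent, locally free or otherwise.
\end{cor}

\begin{proof}
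Suppose that all have resolvents. Let $b/a$ satisfy a monic equation of degree $n$ over $R$, and put $I=(a,b)$. Then $I^n=aI^{n-1}$. Taking hulls and cancelling by Lemma \ref{lem:two}(a) gives $\widehat I=aR$. So $b/a\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Assume (i). The kernel of any matrix over $R$ is finitely presented and flat, hence projective.

First let $R$ be a domain. A finitely generated prelattice is finitely presented, so its dual is the kernel of a matrix. Thus its hull is finitely generated and projective. Given $Q$, the module $\fd=\Lambda^3(Q/R)$ is invertible. If $Q$ is trivial, take $M=R\oplus\fd$ and $\phi=0$. Otherwise $\phi(Q/R)$ spans a finitely generated module. So in Lemma \ref{lem:line}, the lattices $M_0$, $\fb$, $\fe=\fd\fb^{-1}$ and $M_v$ are in turn finitely generated and projective. Then $M_v$ is a locally free resolvent.

In general, $\ann(a)$ is a finitely generated projective ideal killed by $a$. Locally it is therefore $0$ or $R$, so it is generated by an idempotent. For a prime $\fp$, it follows that the localization $R'=\varinjlim Re$, taken over the idempotents $e\notin\fp$, is a domain. It is coherent and satisfies (i), so $Q\otimes R'$ has a locally free resolvent. The resolvent is given by finitely presented data, so it descends to some $Re$. Finitely many such idempotents generate the unit ideal, and we may refine them to be orthogonal. The product of the corresponding resolvents is a resolvent of $Q$. This proves (ii), which implies (iii).

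Now assume (iii). By Lemma \ref{lem:plu}, every Pl\"ucker matrix over $R$ has the form $(\mu_p\wedge\mu_q)$ over each $R_\fp$, with $\mu_p\in R_\fp^2$. Every Pl\"ucker matrix over $R_\fp$ is a unit multiple of one over $R$, and the unit can be absorbed into the first coordinates of the $\mu_p$. Since (i) can be checked locally, we may assume that $R$ is local, with maximal ideal $\fm$, and that every Pl\"ucker matrix has the form $(\mu_p\wedge\mu_q)$ with $\mu_p\in R^2$. This is the only consequence of the hypothesis used in the proof of Lemma \ref{lem:two}(b).

\emph{Step 1: $R$ is a domain.} Let $a\ne0$ and $b\in\ann(a)$. Take the Pl\"ucker matrix with $\lambda_{12}=a$, $\lambda_{34}=b$, and all other entries above the diagonal zero. By \eqref{eq:cramer}, $a\mu_3=a\mu_4=0$. So $b=\mu_3\wedge\mu_4\in\ann(a)^2$. The proper ideal $\ann(a)$ is finitely generated and equals its square, so it vanishes by Nakayama's lemma.

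\emph{Step 2: ideals with two generators have projective dimension at most $1$.} If $I=(a,b)\neq0$, the module of relations on $a,b$ is $I^*\cdot(b,-a)$. This is free by Lemma \ref{lem:two}(b).

\emph{Step 3: any $a,b,c\in\fm$ lie in a proper ideal with two generators.} We may assume $(a,b)\neq0$. Write $(a,b)^*=g^{-1}R$; then $g\in R$ divides $a$ and $b$. If $a/g$ or $b/g$ is a unit, then $(a,b,c)=(g,c)$. Otherwise replace $a,b$ by $a/g,b/g$. Then $I=(a,b)\subseteq\fm$ has $I^*=R$, so $I$ is not principal.

For any $w\in R$, choose $\mu_1,\mu_2,\mu_3\in R^2$ with
\begin{equation}\label{eq:three}
\mu_2\wedge\mu_3=a,\qquad\mu_3\wedge\mu_1=b,\qquad\mu_1\wedge\mu_2=w.
\end{equation}
By \eqref{eq:cramer} and a dimension count, the $K$-linear relations on $a,b,w$ are the triples $(\nu\wedge\mu_i)_i$ with $\nu\in K^2$. If such a triple lies in $R^3$, then \eqref{eq:cramer} gives $a\nu,b\nu\in R^2$, so $\nu\in R^2$. Reading off third entries, we see that the ideal $(I:w)=\{r\in R:rw\in I\}$ is generated by the two coordinates of $\mu_3$.

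Suppose that $(I:c)=I$, and take $w=c$. Then $a,b$ and the coordinates of $\mu_3$ give two bases of $I/\fm I$. But \eqref{eq:three} expresses the first in terms of the second by a matrix of determinant $c\in\fm$, a contradiction. So there is some $w\notin I$ with $wc\in I$. Now $(I:w)$ is a proper ideal with two generators that contains $a$, $b$ and $c$.

\emph{Step 4.} By Step 3 and induction, every finite subset of $\fm$ lies in a proper ideal with two generators. So $\fm$ is the directed union of these ideals, and Step 2 gives $\Tor_3(R/\fm,-)=\Tor_2(\fm,-)=0$. By coherence, every finitely presented module has a minimal resolution by free modules of finite rank. The vanishing just proved shows that its length is at most $2$. Every module is a direct limit of finitely presented ones, so (i) follows.
\end{proof}

\begin{examp}\label{ex:cont}
Coherence cannot be dropped. Let $R$ be the ring of continuous real functions on $\mathbb R^3$. Let $Q$ have the multiplication table of Example \ref{ex:list}(c), with $a,b,c$ the coordinate functions. A locally free resolvent would express $(a,b,c)$, near the origin, as a cross product $u\times v$ of continuous vector fields. Then $u$ would be a nowhere vanishing tangent field on a small sphere, which is impossible.

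Nevertheless $R$ satisfies (i), because the kernel of every matrix $A$ is flat. We check this by the equational criterion, using the square root factorization familiar from operator algebras. Suppose that $AX=0$ and $Xr=0$ for a matrix $X$ and a column $r$. Put
\[
Y=(XX^{T})^{1/4},\qquad Z=\lim_{\epsilon\to0^+}(XX^{T}+\epsilon)^{-1/4}X.
\]
The singular value decomposition shows that the error in this limit is at most $\epsilon^{1/4}$, so $Z$ is continuous. We have $X=YZ$, $AY=0$ and $Zr=0$, as required.
\end{examp}

\section{Conclusion}
The property of Dedekind domains on which both parametrizations depend is that the rank-$1$ lattices form a group. For reflexive lattices this property characterizes the completely integrally closed domains, and it is both necessary and sufficient. The dimension of the base matters only when the resolvent is required to be locally free. We have answered that question for coherent rings. For arbitrary rings we have no characterization: weak global dimension at most $2$ is not sufficient, and we do not know whether it is necessary.

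\end{document}
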